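\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.2in},centering]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\Part}{\mathrm{Part}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A sharp inequality for exterior products\\
and some consequences for Yang's pairing conjecture}
\author{Claude}
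\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constant in the Hadamard--Schwarz inequality on the
even exterior algebra of an even-dimensional space, for any number of
factors and for a family of weighted norms. Exponentials of the symplectic
form are extremal. For forms of prescribed degrees, this gives the exact
exponential growth rate of the constants studied by Iwaniec, Kauhanen,
Kravetz and Scott (2004). It also proves Yang's conjecture on the largest
eigenvalue of a fermionic $K$-particle density matrix up to a factor
$\ee\sqrt{K/2}$, for all even orders, particle numbers and dimensions. We
do not remove this factor. The proof transfers the problem to a set of
replicas, where the signs average out; the subset convolution
inequality of Roos (2019) supplies one scalar estimate. The same method yields a
Brascamp--Lieb type inequality for exterior algebras.
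\medskip

\noindent
{\small\emph{2020 Mathematics Subject Classification.}
Primary 15A75; secondary 15A45, 81V74.}
\end{abstract}

\section{Introduction and main results for exterior products}
\subsection{Motivation}
Let $\set{n}=\{1,\dots,n\}$ and let $\Lambda\CC^n$ be the exterior algebra
of $\CC^n$, with its usual orthonormal basis $(e_J)_{J\subseteq\set{n}}$.
Its elements $\alpha=\sum_J\alpha(J)e_J$ are called forms, and
$\int\alpha=\alpha(\set{n})$ denotes the top coefficient. For decomposable
forms, Hadamard's inequality gives
$\|\alpha\wedge\beta\|\leq\|\alpha\|\,\|\beta\|$. For general forms a
constant is needed. If $d\geq2$, $l=(l_1,\dots,l_d)\in\NN^d$ and
$n=l_1+\dots+l_d$, let
\[
C(l)=\max\Big\{\Big|\int\alpha_1\wedge\dots\wedge\alpha_d\Big|^2\;\Big|\;
\alpha_r\in\Lambda^{l_r}\CC^n,\ \|\alpha_r\|=1\text{ for }r\in\set{d}\Big\}.
\]
By duality, $C(p,q,n-p-q)$ is the best constant in
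$\|\alpha\wedge\beta\|^2\leq C\|\alpha\|^2\|\beta\|^2$ for forms of degrees
$p$ and $q$. Iwaniec, Kauhanen, Kravetz and Scott \cite{IKKS} call this the
Hadamard--Schwarz inequality. They asked for the best constants and found
them for certain degrees. They work with real forms; the results of this
section hold in that setting too, since all our examples are real.

The question is older in physics, where $C(K,N-K,n-N)$ is the largest
possible eigenvalue of the $K$-particle density matrix of $N$ fermions with
$n$ modes. Let $n=2m$ and $\omega=\sum_{j=1}^me_{2j-1}\wedge e_{2j}$. If
$w\in\NN^d$ has sum $m$ and $w!=w_1!\cdots w_d!$, the forms $\omega^{w_r}$
show that
\begin{equation}\label{eLower}
C(2w)\geq Y(w):=\Big(\frac{m!}{w!}\Big)^2\prod_{r=1}^d\binom{m}{w_r}^{-1}.
\end{equation}
Yang's conjecture, which originates in \cite{Yang62} and is stated in this
sharp form in \cite{Luo,Reuvers}, says that
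\begin{equation}\label{eYang}
C(2a,2b,2c)=Y(a,b,c)=\frac{(a+b)!\,(a+c)!\,(b+c)!}{a!\,b!\,c!\,(a+b+c)!}
\qquad\text{for all }a,b,c\in\NN.
\end{equation}
Yang \cite{Yang62} proved the case $a=1$ by means of the normal form of
$2$-forms, for which no substitute is known in higher degrees; see Carlen,
Lieb and Reuvers \cite{CLR}. Bell \cite{Bell} and Yang \cite{Yang63} showed
that $C(K,N-K,n-N)=O(N^{\lfloor K/2\rfloor})$ for fixed $K$. Christiansen
\cite{Chr}, for $K=2$, and Visconti \cite{Vis}, for fixed $K$, obtained the
order $N^{K/2}$ even for the Hilbert--Schmidt norm of the density matrix.
Luo \cite{Luo} proved the conjectured bound when one factor is a polynomial
in the $e_{2j-1}\wedge e_{2j}$ and $n$ is large. Numerical evidence is given
by Reuvers \cite{Reuvers}.

The corresponding problem without signs is solved. Let $\Part(\set{m},w)$
be the set of ordered partitions $(V_1,\dots,V_d)$ of $\set{m}$ with
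$|V_r|=w_r$. In his work on permanents and hafnians, Roos
\cite[Corollary 3.1]{Roos} proved that arbitrary complex set functions
$g_1,\dots,g_d$ satisfy the subset convolution inequality
\begin{equation}\label{eRoos}
\Big|\sum_{V\in\Part(\set{m},w)}\prod_{r=1}^dg_r(V_r)\Big|^2
\leq Y(w)\prod_{r=1}^d\sum_{J\subseteq\set{m},\,|J|=w_r}|g_r(J)|^2.
\end{equation}
This is the conjectured bound for polynomials in the commuting elements
$e_{2j-1}\wedge e_{2j}$. For general forms, one can apply \eqref{eRoos} to
the absolute values of the coefficients, which gives
\begin{equation}\label{eAbs}
C(l)\leq Y(l).
\end{equation}
But $Y(2w)$ is roughly the square of $Y(w)$. For $w=(a,a,a)$, the bounds
\eqref{eLower} and \eqref{eAbs} grow like $(64/27)^a$ and $(64/27)^{2a}$.
We know of no earlier upper bound that has the exponential order of
\eqref{eYang} when the three degrees grow proportionally.

In this paper we close the exponential gap, and we solve the problem exactly
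when the degrees are only required to be even. A form is called even
(resp.\ odd) if all its homogeneous components have even (resp.\ odd)
degree. The following special case of our results is proved in
Subsection~\ref{sIneq}.

\begin{theorem}\label{tIntro}
\begin{enumerate}
\item For all even forms $\alpha,\beta\in\Lambda\CC^{2m}$, we have
\[
\|\alpha\wedge\beta\|^2\leq\Big(\frac43\Big)^m\|\alpha\|^2\|\beta\|^2,
\]
with equality for $\alpha=\beta=\exp(\omega/\sqrt2)$.
\item For all $a,b,c\in\NN$, we have
\begin{equation}\label{eIntro}
Y(a,b,c)\leq C(2a,2b,2c)\leq\ee\sqrt{\min\{a,b,c\}}\;Y(a,b,c).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove the identity \eqref{eYang} itself. The extremal forms in
our sharp inequalities are spread over many degrees, and the factor in
\eqref{eIntro} is what is lost in restricting these inequalities to a
single degree.
\end{remark}

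Our method is a replica argument. We take $k$
copies of each form and permute the copies at random. This bounds the
$2k$-th power of $|\int\alpha_1\wedge\dots\wedge\alpha_d|$ by the $n$-th
absolute moment of the determinant of a sparse random $k\times k$ matrix. On
the exponential scale, this moment is controlled by a second moment with
random signs. The second moment is an explicit sum of multinomial terms,
and a special case of Roos's inequality bounds it. The passage from the
$n$-th moment to the second accounts for the square root gained over
\eqref{eAbs}.

Several ingredients are known. Bounding a multilinear form by symmetrizing
its tensor powers is standard; see Harrow \cite{Harrow}. Random signs were
used by Godsil and Gutman \cite{GG} to turn squared determinants into
permanents, and averaging permanents over random regular bipartite graphs
appears in Schrijver and Valiant \cite{SV}. Bounding a determinant through
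the local structure of a graph goes back to McKay \cite{McKay} and L\"uck
\cite{Lueck}.

Subsection~\ref{sNot} fixes the notation, and Subsection~\ref{sIneq}
contains our inequalities. Subsections~\ref{sRDM} and~\ref{sNum} treat
density matrices and compare the bounds numerically. In
Section~\ref{sFurther}, the factors may be transformed by arbitrary linear
maps. Section~\ref{sProofs} derives the results from the general
Theorem~\ref{tGeneral}, which is proved in Section~\ref{sAux}. All lemmata
are proved in Section~\ref{sRest}.

\subsection{Forms and ordered partitions}\label{sNot}
Let $\Part_d(J)$ be the set of ordered partitions of a finite set $J$ into
$d$ possibly empty blocks. Then
\[
\int\alpha_1\wedge\dots\wedge\alpha_d
=\sum_{V\in\Part_d(\set{n})}\pm\prod_{r=1}^d\alpha_r(V_r),
\]
where the sign is that of $\int e_{V_1}\wedge\dots\wedge e_{V_d}$. A form has
\emph{definite parity} if it is even or odd. Any two such forms commute or
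anticommute.

Inner products are linear in the second argument. For a linear map $A$, let
$\Lambda A$ be the induced homomorphism of exterior algebras. We have
$\Lambda(AA')=(\Lambda A)(\Lambda A')$ and $(\Lambda A)^*=\Lambda(A^*)$. If
$A$ is square, then $\tr\Lambda A=\det(1+A)$, and $\Lambda A$ multiplies
forms of top degree by $\det A$. If $S_1,\dots,S_k$ are mutually orthogonal
subspaces and $\alpha_j,\beta_j\in\Lambda S_j$, then
\begin{equation}\label{eOrth}
\langle\alpha_1\wedge\dots\wedge\alpha_k,\beta_1\wedge\dots\wedge\beta_k\rangle
=\prod_{j=1}^k\langle\alpha_j,\beta_j\rangle.
\end{equation}

\subsection{Inequalities for exterior products}\label{sIneq}
In this subsection, let $n\in\NN$, $d\geq2$, and
$\theta_1,\dots,\theta_d\in(0,1)$ with $\theta_1+\dots+\theta_d=1$. We first
record a limiting case of \eqref{eRoos}, in which weights replace the fixed
block sizes.

\begin{lemma}\label{lWeighted}
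For all complex functions $g_1,\dots,g_d$ on the subsets of $\set{n}$,
\begin{equation}\label{eWeighted}
\Big|\sum_{V\in\Part_d(\set{n})}\prod_{r=1}^dg_r(V_r)\Big|^2
\leq\prod_{r=1}^d\sum_{J\subseteq\set{n}}
\frac{(1-\theta_r)^{n-|J|}}{\theta_r^{|J|}}\,|g_r(J)|^2.
\end{equation}
\end{lemma}

Our main result says that, in the presence of the signs, every weight in
\eqref{eWeighted} may be replaced by its square root. It is proved in
Section~\ref{sProofs}.

\begin{theorem}\label{tMain}
For all forms $\alpha_1,\dots,\alpha_d\in\Lambda\CC^n$ of definite parity,
\begin{equation}\label{eMain}
\Big|\int\alpha_1\wedge\dots\wedge\alpha_d\Big|^2
\leq\prod_{r=1}^d\sum_{J\subseteq\set{n}}
\Big(\frac{(1-\theta_r)^{n-|J|}}{\theta_r^{|J|}}\Big)^{1/2}|\alpha_r(J)|^2.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $n=2m$, equality holds in \eqref{eMain} for
$\alpha_r=\exp(\theta_r\omega)$. Indeed, the left-hand side is
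$|\int\exp(\omega)|^2=1$, and the $r$-th factor on the right is
$\sum_j\binom mj(1-\theta_r)^{m-j}\theta_r^j=1$.
\item The parity assumption cannot be dropped. For $n=1$, $d=3$,
$\theta_r=\frac13$ and $\alpha_r=1+\frac12e_1$, the left-hand side is
$2.25$ and the right-hand side is $1.95\ldots$.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cEven}
For all forms $\alpha_1,\dots,\alpha_d\in\Lambda\CC^n$ of definite parity,
\[
\|\alpha_1\wedge\dots\wedge\alpha_d\|^2
\leq\Big(\frac{d^d}{(d+1)^{d-1}}\Big)^{n/2}\prod_{r=1}^d\|\alpha_r\|^2.
\]
If $n$ is even, equality holds for
$\alpha_1=\dots=\alpha_d=\exp(\omega/\sqrt d)$.
\end{corollary}

\begin{proof}
We may assume that $\gamma=\alpha_1\wedge\dots\wedge\alpha_d\neq0$. With
suitable signs, the coefficients
$\alpha_{d+1}(J)=\pm\overline{\gamma(\set{n}\setminus J)}/\|\gamma\|$ define
a unit form of definite parity with
$\int\gamma\wedge\alpha_{d+1}=\|\gamma\|$. Let $\lambda=\sqrt d/(d+1)$. We
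apply Theorem~\ref{tMain} with $d+1$ factors and $\theta_r=1/(d+1)$ to the
forms with coefficients $\lambda^{|J|/2}\alpha_r(J)$. This gives
\[
\lambda^n\|\gamma\|^2\leq\Big(\frac d{d+1}\Big)^{(d+1)n/2}
\prod_{r=1}^d\|\alpha_r\|^2,
\]
which is the asserted inequality. The statement on equality follows from
$\|\exp(x\omega)\|^2=(1+x^2)^{n/2}$ for real $x$.
\end{proof}

We turn to prescribed degrees. For $l\in(0,\infty)^d$ with sum $|l|$, let
\[
H(l)=\prod_{r=1}^d\frac{(1-l_r/|l|)^{|l|-l_r}}{(l_r/|l|)^{l_r}}.
\]
This function is continuous and satisfies $H(tl)=H(l)^t$ for $t>0$.

\begin{corollary}\label{cDegrees}
For all $l,w\in\NN^d$, we have
\begin{gather}
C(l)\leq\sqrt{H(l)},\label{eH}\\
Y(w)\leq C(2w)\leq H(w)\leq Y(w)\prod_{r=1}^{d-2}\ee\sqrt{w_r},\label{eHY}\\
\lim_{t\to\infty,\;t\in\NN}C(tl)^{1/t}=\sqrt{H(l)}.\label{eRate}
\end{gather}
\end{corollary}

\begin{proof}
Inequality \eqref{eH} is \eqref{eMain} with $\theta_r=l_r/|l|$. In view of
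\eqref{eLower}, only the last inequality in \eqref{eHY} needs proof. Let
$m=|w|$ and $s(j)=j!\,\ee^j/j^j$. Then
\[
R(w):=\frac{H(w)}{Y(w)}=s(m)^{d-2}\prod_{r=1}^d\frac{s(w_r)}{s(m-w_r)}.
\]
The ratio $s(j+1)/s(j)=\ee/(1+1/j)^j$ is larger than $1$ and decreases with
$j$. Hence
\[
R(a,b,c)=s(a)\cdot\frac{s(b)}{s(a+b)}\cdot
\frac{s(c)s(a+b+c)}{s(a+c)s(b+c)}\leq s(a)\leq\ee\sqrt a,
\]
the last step being Stirling's bound. For $d=2$, we have $R(w)=1$. For
$d\geq3$,
\[
R(w)=R(w_1,w_d,m-w_1-w_d)\,R(w_2,\dots,w_{d-1},w_1+w_d),
\]
so \eqref{eHY} follows by induction over $d$.

Multiplying one factor by a new basis vector shows that $C$ is nondecreasing
in each argument. Let $w^{(t)}_r=\lfloor tl_r/2\rfloor$ for $t\geq2$. Then
$C(tl)\geq Y(w^{(t)})$, and \eqref{eHY} gives
$\lim Y(w^{(t)})^{1/t}=\lim H(w^{(t)}/t)=\sqrt{H(l)}$. Together with
\eqref{eH}, this proves \eqref{eRate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tIntro}]
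Part (a) is Corollary~\ref{cEven} with $d=2$. Part (b) is \eqref{eHY} with
$d=3$, since $C$ and $Y$ are symmetric in their arguments.
\end{proof}

\subsection{Application to reduced density matrices}\label{sRDM}
Let $0<K<N<n$ and let $\Psi\in\Lambda^N\CC^n$ be a unit vector. Its
$K$-particle density matrix $\gamma_K$ is the operator on $\Lambda^K\CC^n$
of trace $\binom NK$ given by
\[
\langle\alpha,\gamma_K\alpha\rangle
=\sum_{|J|=N-K}|\langle\Psi,\alpha\wedge e_J\rangle|^2
=\max_{\|\beta\|=1}|\langle\Psi,\alpha\wedge\beta\rangle|^2.
\]
Thus the maximum over $\Psi$ of the largest eigenvalue $\|\gamma_K\|$ is
$C(K,N-K,n-N)$, as observed in \cite{CLR}.

\begin{theorem}\label{tRDM}
Under these assumptions,
\begin{equation}\label{eRDM}
\|\gamma_K\|\leq\Big(\frac{N^N}{K^K(N-K)^{N-K}}\cdot
\frac{(n-K)^{n-K}(n-N+K)^{n-N+K}}{n^n(n-N)^{n-N}}\Big)^{1/2}
\leq\Big(\frac{\ee N}{K}\Big)^{K/2}.
\end{equation}
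If $K$, $N$ and $n$ are even, the first bound is at most $\ee\sqrt{K/2}$
times the value of $\|\gamma_K\|$ in the pairing state
$\omega^{N/2}/\|\omega^{N/2}\|$.
\end{theorem}

\begin{proof}
The first inequality is \eqref{eH}. The second fraction in it is at most $1$
by convexity of $x\log x$, and the first is at most $(\ee N/K)^K$. The last
assertion follows from \eqref{eHY} and the example behind \eqref{eLower}.
\end{proof}

\begin{remark}
Yang's original formulation, quoted in \cite{CLR}, concerns constants
$\beta_K$ with $K!\,\|\gamma_K\|\leq\beta_KN^{K/2}$ for even $K$. Letting
$n\to\infty$ and then $N\to\infty$ in \eqref{eLower}, and using
\eqref{eRDM}, we see that the optimal $\beta_K$ lies between $(K-1)!!$ and
$\ee\sqrt{K/2}\,(K-1)!!$.
\end{remark}

\subsection{Numerical example}\label{sNum}
Table 1 compares the bounds for $N=2K$ and $n=3K$. Upper bounds are rounded
up and lower bounds are rounded down.

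\begin{center}
\begin{tabular}{l|rrr}
\multicolumn{4}{l}{Table 1: Bounds for $C(K,K,K)$}\\ \hline
 & $K=6$ & $K=10$ & $K=20$\\ \hline
trace $\binom NK$ & $924$ & $184756$ & $1.38\cdot10^{11}$\\
upper bound \eqref{eAbs} & $46.0$ & $1137$ & $4.54\cdot10^{6}$\\
upper bound \eqref{eH} & $13.4$ & $74.9$ & $5600$\\ \hline\hline
lower bound \eqref{eLower} & $4.76$ & $21.1$ & $1136$\\ \hline
\end{tabular}
\end{center}

\section{Further results}\label{sFurther}
Let $n,d,n_1,\dots,n_d\in\NN$ and let $B=(B_1,\dots,B_d)$ be a family of
matrices $B_r\in\CC^{n\times n_r}$. Let $C_B$ be the best constant such that
\begin{equation}\label{eBL}
\Big|\int(\Lambda B_1)\alpha_1\wedge\dots\wedge(\Lambda B_d)\alpha_d\Big|^2
\leq C_B\prod_{r=1}^d\|\alpha_r\|^2
\end{equation}
for all $\alpha_r\in\Lambda\CC^{n_r}$ of definite parity. This is an exterior
analogue of the Brascamp--Lieb inequality with all exponents equal to $2$.
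Lieb \cite{Lieb} showed that the classical constant is determined by
Gaussian functions. Their role is played here by exponentials of $2$-forms.
Let
\[
D_B=\sup\frac{\det\big(\sum_{r=1}^dB_rX_rB_r^*\big)}
{\prod_{r=1}^d\det(1+X_r^2)^{1/2}},
\]
where the supremum is over all positive semidefinite
$X_r\in\CC^{n_r\times n_r}$. We write $B\oplus B'$ for the family
$(B_r\oplus B_r')_r$ and $\overline B$ for the entrywise complex conjugate.

\begin{theorem}\label{tBL}
For every family $B$, we have
\[
C_B\leq D_B\qquad\text{and}\qquad C_{B\oplus\overline B}=D_B^2.
\]
The constant $C_{B\oplus\overline B}$ does not change if the $\alpha_r$ in
\eqref{eBL} are restricted to exponentials of $2$-forms.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $\sum_rB_rB_r^*=1$, then $C_B$ is the largest squared overlap of a
Slater determinant, whose modes are shared among $d$ parties, with a product
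of local states of definite parity; see the proof of Lemma~\ref{lReplica}.
For real $B$, the family $B\oplus\overline B$ describes a closed-shell state
of spin-$\frac12$ particles. For such states, Gaussian product states
therefore suffice to compute the largest overlap.
\item Carlen and Lieb \cite{CL} proved Brascamp--Lieb inequalities of a
different kind for Clifford algebras. Gaussian optimality is known for the
output R\'enyi entropies of bosonic Gaussian channels, see Gao and Adesso
\cite{GA}, but it fails for the fermionic entanglement of formation, see
Adesso \cite{Adesso}.
\end{enumerate}
\end{remark}

\section{Proofs of Theorems \ref{tMain} and \ref{tBL}}\label{sProofs}
Let $B$ be as in Section~\ref{sFurther}. For a family $U=(U_1,\dots,U_d)$ of
unitary operators on one Hilbert space, let
\[
Z_B(U)=\sum_{r=1}^dB_rB_r^*\otimes U_r.
\]
Let $F_d$ be the free group on $d$ generators. For $v\in F_d$, we write
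$v(U)$ for the result of substituting $U_1,\dots,U_d$ for the generators,
and likewise for families of permutations. Let $u=(u_1,\dots,u_d)$ be the
left translations by the generators on $\ell^2(F_d)$, and let
$\delta_1\in\ell^2(F_d)$ be the indicator of the identity. For $\eps>0$, set
\[
L_B(\eps)=\sum_{i=1}^n\big\langle e_i\otimes\delta_1,\,
\log\big(\eps^2+Z_B(u)^*Z_B(u)\big)\,e_i\otimes\delta_1\big\rangle.
\]
Thus $\exp(L_B(\eps)/2)$ is a regularized Fuglede--Kadison determinant of
$Z_B(u)$. From the definition, and since the $u_r$ have real entries,
\begin{equation}\label{eAdd}
L_{B\oplus B'}=L_B+L_{B'},\qquad L_{\overline B}=L_B.
\end{equation}
Both theorems rest on the next result, which is proved in
Section~\ref{sAux}.

\begin{theorem}\label{tGeneral}
Let $\eps>0$.
\begin{enumerate}
\item We have $C_B\leq\exp(L_B(\eps)/2)$.
\item For each $k\in\NN$, let $U=U^{(k)}$ be a family of $d$ random unitary
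$k\times k$ matrices, and assume that
\begin{equation}\label{eFree}
\lim_{k\to\infty}\frac1k\EE\tr v(U)=0\qquad
\text{for all }v\in F_d\setminus\{1\}.
\end{equation}
Then
\[
L_B(\eps)\leq\liminf_{k\to\infty}\frac1k
\log\EE\det\big(\eps^2+Z_B(U)^*Z_B(U)\big).
\]
\end{enumerate}
\end{theorem}

The following two lemmata provide the choices of $U$. The subset convolution
inequality enters in the first.

\begin{lemma}\label{lSigned}
Let $\theta_1,\dots,\theta_d$ be as in Subsection~\ref{sIneq},
$\lambda_r=\sqrt{\theta_r(1-\theta_r)}$, and
$\Delta=\prod_{r=1}^d\sqrt{1-\theta_r}$. Let $U_1,\dots,U_d$ be independent,
uniformly distributed signed permutation matrices of size $k$, and let
$Z=\sum_r\lambda_rU_r$. Then \eqref{eFree} holds and, for $\eps>0$,
\[
\EE\det(\eps^2+Z^*Z)\leq(k+1)^d(\Delta+\eps)^{2k}.
\]
\end{lemma}

\begin{lemma}\label{lHaar}
Let $U_1,\dots,U_d$ be independent Haar distributed unitary $k\times k$
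matrices. There are constants $c_1,c_2$, depending only on $B$, such that
for $\eps\in(0,1]$,
\[
\EE\det\big(\eps^2+Z_B(U)^*Z_B(U)\big)\leq(k+1)^{c_1}(D_B+c_2\eps)^{2k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $B'$ be the family of $1\times1$ matrices $\sqrt{\lambda_r}$, and let $B$
be the direct sum of $n$ copies of $B'$. Theorem~\ref{tGeneral}(b) and
Lemma~\ref{lSigned} give $L_{B'}(\eps)\leq2\log(\Delta+\eps)$. By
Theorem~\ref{tGeneral}(a) and \eqref{eAdd}, we get $C_B\leq(\Delta+\eps)^n$
for all $\eps>0$, so $C_B\leq\Delta^n$. Now $\Lambda B_r$ multiplies $e_J$ by
$\lambda_r^{|J|/2}$. Applying \eqref{eBL} to the forms
$(\Lambda B_r)^{-1}\alpha_r$, we obtain
\[
\Big|\int\alpha_1\wedge\dots\wedge\alpha_d\Big|^2
\leq\prod_{r=1}^d\sum_{J\subseteq\set{n}}
(1-\theta_r)^{n/2}\lambda_r^{-|J|}|\alpha_r(J)|^2,
\]
which is \eqref{eMain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tBL}]
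Independent Haar unitaries satisfy \eqref{eFree}, by the asymptotic freeness
theorem of Voiculescu \cite{Voi}. Theorem~\ref{tGeneral}(b) and
Lemma~\ref{lHaar} therefore give $L_B(\eps)\leq2\log(D_B+c_2\eps)$. Using
Theorem~\ref{tGeneral}(a) and \eqref{eAdd} and letting $\eps\to0$, we obtain
$C_B\leq D_B$ and $C_{B\oplus\overline B}\leq D_B^2$.

Conversely, write $e_i$ and $f_j$ for the standard basis vectors of the two
summands of a doubled space. For a square matrix $X$, let
$G(X)=\exp(\sum_{i,j}X_{i,j}\,e_i\wedge f_j)$. Up to sign, the coefficients
of $G(X)$ are the minors of $X$. Hence $|\int G(X)|=|\det X|$ and
$\|G(X)\|^2=\det(1+X^*X)$. Moreover,
\[
\Lambda(B_r\oplus\overline{B_r})\,G(X_r)=G(B_rX_rB_r^*),\qquad
G(X)\wedge G(X')=G(X+X').
\]
The forms $\alpha_r=G(X_r)$ thus show that $C_{B\oplus\overline B}\geq D_B^2$,
and they also prove the last assertion.
\end{proof}

\section{An auxiliary inequality and proof of Theorem \ref{tGeneral}}
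\label{sAux}
Let $\pi=(\pi_1,\dots,\pi_d)$ be a family of independent, uniformly
distributed permutations of $\set{k}$, identified with their permutation
matrices. The next inequality is the only place where definite parity is
needed.

\begin{lemma}\label{lReplica}
For all $k\in\NN$, we have $C_B^k\leq\EE|\det Z_B(\pi)|$.
\end{lemma}

The determinant can be exponentially large in $k$. To discard atypical
permutations, we therefore need a probability bound that decays faster than
any exponential. Let $\fix$ denote the number of fixed points, so that
$\tr v(\pi)=\fix v(\pi)$.

\begin{lemma}\label{lFix}
Let $v\in F_d$ have reduced length $\ell\geq1$, let $\delta>0$, and let
$t=\lceil\delta k/\ell^2\rceil$. Then
\[
\PP(\fix v(\pi)\geq\delta k)\leq\frac{\ell^{2t}}{t!}.
\]
In particular, the $k$-th root of this probability tends to $0$ as
$k\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tGeneral}]
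We omit the subscript $B$ from $Z_B$ and $L_B$. Let $M=\sum_r\|B_r\|^2$. For
every unitary family $U$, the spectrum of $Z(U)^*Z(U)$ lies in $[0,M^2]$.
Given $\eta>0$, choose a real polynomial $p$ with
$|p(x)-\log(\eps^2+x)|\leq\eta$ on this interval. Multiplying out gives
\[
p\big(Z(U)^*Z(U)\big)=A_1\otimes1+\sum_{v\in W}A_v\otimes v(U),
\]
where the finite set $W\subseteq F_d\setminus\{1\}$ and the $n\times n$
matrices $A_v$ do not depend on $U$. For $U=u$, we have
$\langle\delta_1,v(u)\delta_1\rangle=0$ if $v\neq1$, and so
$|\tr A_1-L(\eps)|\leq n\eta$. It follows that every family $U$ of unitary
$k\times k$ matrices satisfies
\begin{equation}\label{eApprox}
\Big|\frac1k\log\det\big(\eps^2+Z(U)^*Z(U)\big)-L(\eps)
-\sum_{v\in W}\tr A_v\,\frac{\tr v(U)}k\Big|\leq2n\eta.
\end{equation}

For (a), choose $\delta>0$ with $\delta\sum_{v\in W}|\tr A_v|\leq\eta$. Let
$\mathcal E_k$ be the event that $\fix v(\pi)\geq\delta k$ for some $v\in W$.
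Outside $\mathcal E_k$, inequality \eqref{eApprox} gives
\[
|\det Z(\pi)|^2\leq\det\big(\eps^2+Z(\pi)^*Z(\pi)\big)
\leq\exp\big(k(L(\eps)+(2n+1)\eta)\big).
\]
On $\mathcal E_k$, we use $|\det Z(\pi)|\leq M^{nk}$. By
Lemma~\ref{lReplica},
\[
C_B\leq\big(\EE|\det Z(\pi)|\big)^{1/k}
\leq\exp\Big(\frac{L(\eps)+(2n+1)\eta}2\Big)+M^n\,\PP(\mathcal E_k)^{1/k}.
\]
The last term tends to $0$ as $k\to\infty$, by Lemma~\ref{lFix}. Letting
$\eta\to0$ afterwards proves (a).

For (b), we take expectations in \eqref{eApprox}, use \eqref{eFree}, and let
$\eta\to0$. This shows that
$\frac1k\EE\log\det(\eps^2+Z(U)^*Z(U))\to L(\eps)$. Jensen's inequality
completes the proof.
\end{proof}

\section{Remaining proofs}\label{sRest}
\subsection{Proofs of Lemmata \ref{lReplica} and \ref{lFix}}
Let $\nu=n_1+\dots+n_d$. We identify $B$ with the block matrix
$(B_1\ \cdots\ B_d)$, which maps $\CC^\nu=\bigoplus_r\CC^{n_r}$ to $\CC^n$.
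For a family $U$ of unitary $k\times k$ matrices, define on
$\CC^\nu\otimes\CC^k$ the maps
\[
\widehat B=B\otimes1_k,\qquad
\widehat U=\bigoplus_{r=1}^d1_{n_r}\otimes U_r.
\]
Then $Z_B(U)=\widehat B\widehat U\widehat B^*$.

\begin{proof}[Proof of Lemma \ref{lReplica}]
Let $\alpha_r\in\Lambda\CC^{n_r}\subseteq\Lambda\CC^\nu$ be unit forms of
definite parity, and let
$\alpha=\alpha_1\wedge\dots\wedge\alpha_d\in\Lambda\CC^\nu$. The integral in
\eqref{eBL} equals $T=\langle\xi,\alpha\rangle$, where
$\xi=(\Lambda B^*)e_{\set{n}}$. For $j\in\set{k}$, a superscript $(j)$
denotes the copy of a form in $\Lambda(\CC^\nu\otimes e_j)$. Let
\[
\widehat\alpha=\alpha^{(1)}\wedge\dots\wedge\alpha^{(k)},\qquad
\widehat\xi=\xi^{(1)}\wedge\dots\wedge\xi^{(k)}.
\]
By \eqref{eOrth}, we have $\|\widehat\alpha\|=1$ and
$\langle\widehat\xi,\widehat\alpha\rangle=T^k$. Further, $\widehat\xi$ is the
image under $\Lambda\widehat B^*$ of a unit form of top degree on
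$\CC^n\otimes\CC^k$. Therefore
\begin{equation}\label{eDet}
\langle\widehat\xi,(\Lambda\widehat\pi)\widehat\xi\rangle
=\det(\widehat B\widehat\pi\widehat B^*)=\det Z_B(\pi).
\end{equation}

The homomorphism $\Lambda\widehat\pi$ sends $\alpha_r^{(j)}$ to
$\alpha_r^{(\pi_r(j))}$, so it permutes the $dk$ factors of
$\widehat\alpha$. Any two of these commute or anticommute. Hence
$(\Lambda\widehat\pi)\widehat\alpha=\chi(\pi)\widehat\alpha$ with
$\chi(\pi)\in\{-1,1\}$. Since $\pi\mapsto\Lambda\widehat\pi$ is a unitary
representation of the $d$-th power of the symmetric group, $\chi$ is a
homomorphism, and $Q=\EE(\chi(\pi)\Lambda\widehat\pi)$ is an orthogonal
projection with $Q\widehat\alpha=\widehat\alpha$. The Cauchy--Schwarz
inequality and \eqref{eDet} now give
\[
|T|^{2k}=|\langle Q\widehat\xi,\widehat\alpha\rangle|^2
\leq\langle\widehat\xi,Q\widehat\xi\rangle
=\EE\big(\chi(\pi)\det Z_B(\pi)\big)\leq\EE|\det Z_B(\pi)|.\qedhere
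\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lFix}]
Write $v=v_\ell\cdots v_1$ as a reduced word. By a cycle we mean a pair of
integers $0\leq i<j\leq\ell$ together with a sequence of distinct points
$y_i,\dots,y_{j-1}\in\set{k}$; we put $y_j=y_i$. The cycle is present if
$v_s(\pi)(y_{s-1})=y_s$ for $i<s\leq j$. These are $j-i$ distinct conditions
of the form $\pi_r(y)=y'$. For $j-i\geq3$, they are distinct because they
involve different pairs of points, and for $j-i=2$, because $v$ is reduced.
Let $S$ be the number of ordered $t$-tuples of present cycles with pairwise
disjoint sets of points.

For a fixed point $x$ of $v(\pi)$, let $x_0=x$, $x_s=v_s(\pi)(x_{s-1})$, and
$O(x)=\{x_1,\dots,x_\ell\}$. Since $x_\ell=x_0$, we can choose $i<j$ with
$x_i=x_j$ and $j-i$ minimal. This gives a present cycle within $O(x)$. Each
map $x\mapsto x_s$ is injective, so $O(x)$ meets $O(x')$ for at most $\ell^2$
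fixed points $x'$, including $x$. If $\fix v(\pi)\geq\delta k$, we can
therefore select $t$ pairwise disjoint sets $O(x)$ greedily, and then
$S\geq t!$.

By Markov's inequality, it remains to show that $\EE S\leq\ell^{2t}$. There
are at most $\ell^{2t}$ ways to choose the $t$ pairs $(i,j)$. Fix such a
choice, and let $h$ be the sum of the differences $j-i$; we may assume that
$h\leq k$. The points can be chosen in $(k)_h=k(k-1)\cdots(k-h+1)$ ways. Each
choice imposes $h$ distinct conditions, of which $h_r$, say, concern $\pi_r$.
The probability that they all hold is either $0$ or
$1/\prod_r(k)_{h_r}\leq1/(k)_h$. This proves the bound on $\EE S$. The last
assertion follows from $t!\geq(t/\ee)^t$.
\end{proof}

\subsection{Proofs of Lemmata \ref{lWeighted}, \ref{lSigned}, and \ref{lHaar}}

\begin{proof}[Proof of Lemma \ref{lWeighted}]
By continuity, we may assume that the $\theta_r$ are rational. Let $m\geq n$
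be such that $w=m\theta\in\NN^d$, and let $V$ be uniformly distributed on
$\Part(\set{m},w)$. For $J\subseteq\set{n}$, let
$f_r(J)=\theta_r^{-|J|}g_r(J)$. Roos's inequality \eqref{eRoos}, applied to
the functions $J\mapsto f_r(J\cap\set{n})$, says that
\[
\Big|\EE\prod_{r=1}^df_r(V_r\cap\set{n})\Big|^2
\leq\prod_{r=1}^d\EE|f_r(V_r\cap\set{n})|^2.
\]
In the limit $m\to\infty$, the points of $\set{n}$ choose their blocks
independently, with probabilities $\theta_1,\dots,\theta_d$. Hence the two
sides converge to those of \eqref{eWeighted}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lSigned}]
Write $U_re_j=\sigma_{r,j}e_{\pi_r(j)}$, where the $\sigma_{r,j}$ are
independent uniform signs, independent of $\pi$. Since
$|\tr v(U)|\leq\fix v(\pi)$, Lemma~\ref{lFix} implies \eqref{eFree}. We have
\[
\det(\eps^2+Z^*Z)=\sum_{J\subseteq\set{k}}\eps^{2(k-|J|)}\|(\Lambda Z)e_J\|^2,
\qquad
(\Lambda Z)e_J=\bigwedge_{j\in J}\sum_{r=1}^d\lambda_r\sigma_{r,j}e_{\pi_r(j)}.
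\]
Expanding the last product gives one term for each $V\in\Part_d(J)$. This
term vanishes unless the images $\pi_1[V_1],\dots,\pi_d[V_d]$ are pairwise
disjoint, in which case its norm is $\prod_r\lambda_r^{|V_r|}$. It depends on
the signs only through the factor $\prod_r\prod_{j\in V_r}\sigma_{r,j}$, and
these factors are orthonormal random variables as $V$ varies. Thus the mixed
terms in $\|(\Lambda Z)e_J\|^2$ have expectation zero.

Let $w_0=k-|J|$, $w_r=|V_r|$ for $r\in\set{d}$, and $w!=w_0!\cdots w_d!$.
For given $w$, there are $k!/w!$ pairs $(J,V)$. For each of them, the images
are disjoint with probability $(k!/w!)\prod_{r=1}^d\binom k{w_r}^{-1}$.
Consequently,
\begin{equation}\label{eSecond}
\EE\det(\eps^2+Z^*Z)=\sum_{w_0+\dots+w_d=k}\eps^{2w_0}
\Big(\frac{k!}{w!}\Big)^2\prod_{r=1}^d\lambda_r^{2w_r}\binom k{w_r}^{-1}.
\end{equation}
Fix $w$ and let $h=k-w_0$. We apply Lemma~\ref{lWeighted} on the ground set
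$\set{h}$, with $g_r$ the indicator of the sets of size $w_r$. This gives
\[
\Big(\frac{h!}{w_1!\cdots w_d!}\Big)^2
\leq\prod_{r=1}^d\binom h{w_r}\frac{(1-\theta_r)^{h-w_r}}{\theta_r^{w_r}}
\leq\Delta^{2h}\prod_{r=1}^d\lambda_r^{-2w_r}\binom k{w_r},
\]
which is also true for $h=0$. Hence the summand in \eqref{eSecond} is at most
\[
\Big(\binom k{w_0}\eps^{w_0}\Delta^{k-w_0}\Big)^2\leq(\Delta+\eps)^{2k}.
\]
There are at most $(k+1)^d$ summands.
\end{proof}

The last proof follows the same pattern, with Young diagrams in place of
block sizes. The estimate \eqref{eKW} in it is of the type used by Keyl and
Werner \cite{KW}.

\begin{proof}[Proof of Lemma \ref{lHaar}]
We write $\lesssim$ for an inequality that holds up to a factor $(k+1)^c$,
where $c$ depends only on $\nu$. On $\Lambda(\CC^\nu\otimes\CC^k)$, consider
the positive semidefinite operator
$\varrho=\eps^{nk}\Lambda(\widehat B^*\widehat B/\eps)$. Let
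$X=X_1\oplus\dots\oplus X_d$ be positive semidefinite. From
$\tr\Lambda A=\det(1+A)$ and $\det(1+AA')=\det(1+A'A)$, we get
\begin{align}
\tr\big(\varrho\,(\Lambda\widehat U)^*\varrho\,\Lambda\widehat U\big)
&=\det\big(\eps^2+Z_B(U)^*Z_B(U)\big),\label{eRho1}\\
\tr\big(\varrho\,\Lambda(X\otimes1_k)\big)&=\det(\eps+BXB^*)^k.\label{eRho2}
\end{align}
Let $c_2$ be the Hilbert--Schmidt norm of $\Lambda(B^*B)$. By the
Cauchy--Schwarz inequality,
$\det(1+BXB^*)=\tr(\Lambda(B^*B)\Lambda X)\leq c_2\det(1+X^2)^{1/2}$. In
particular, $D_B$ is finite. Expanding in powers of $\eps\leq1$, we obtain
\begin{equation}\label{eEps}
\det(\eps+BXB^*)\leq\det(BXB^*)+\eps\det(1+BXB^*)
\leq(D_B+c_2\eps)\det(1+X^2)^{1/2}.
\end{equation}

We now use skew Howe duality \cite{Howe}. It states that, under
$\mathrm{GL}_q\times\mathrm{U}_k$, the space $\Lambda(\CC^q\otimes\CC^k)$ is
the orthogonal sum of the spaces $\mathcal V_\kappa\otimes\mathcal W_\kappa$
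over all integer sequences $k\geq\kappa_1\geq\dots\geq\kappa_q\geq0$. Here
$\mathcal V_\kappa$ and $\mathcal W_\kappa$ are irreducible, and their
highest weights are $\kappa$ and its transpose. The hook-content formula
gives $\dim\mathcal V_\kappa\leq(k+1)^{q^2}$ and
\[
\dim\mathcal W_\kappa=\prod_{i<j}(\kappa_i-\kappa_j+j-i)
\prod_{i=1}^q\frac{(k+i-1)!}{(\kappa_i+q-i)!\,(k-\kappa_i+i-1)!}
\geq(k+q)^{-q^2}\prod_{i=1}^q\binom k{\kappa_i}.
\]
We take the tensor product of these decompositions for $q=n_1,\dots,n_d$ and
keep the same notation, so that $\kappa\in\{0,\dots,k\}^\nu$ is now a
concatenation of $d$ sequences. The resulting representations
$\mathcal W_\kappa$ of $\mathrm{U}_k^d$ are irreducible and pairwise
inequivalent, and
\begin{equation}\label{eDim}
\dim\mathcal V_\kappa\lesssim1,\qquad
\prod_{i=1}^\nu\binom k{\kappa_i}\lesssim\dim\mathcal W_\kappa.
\end{equation}
Let $\Pi_\kappa$ be the projection onto
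$\mathcal V_\kappa\otimes\mathcal W_\kappa$ and let
$p_\kappa=\tr(\varrho\Pi_\kappa)$. By Schur's lemma, the average
$\overline\varrho=\EE((\Lambda\widehat U)^*\varrho\,\Lambda\widehat U)$ is a
direct sum of operators $\varrho_\kappa\otimes1/\dim\mathcal W_\kappa$, where
$\varrho_\kappa$ is positive semidefinite with trace $p_\kappa$. Averaging is
an orthogonal projection for the Hilbert--Schmidt inner product. Hence
\eqref{eRho1} yields
\begin{equation}\label{eHS}
\EE\det\big(\eps^2+Z_B(U)^*Z_B(U)\big)=\tr(\varrho\overline\varrho)
=\tr\overline\varrho^{\,2}
\leq\sum_\kappa\frac{p_\kappa^2}{\dim\mathcal W_\kappa}.
\end{equation}

To bound $p_\kappa$, let $x\in(0,\infty)^\nu$, and let $X$ be the conjugate
of $\mathrm{diag}(x)$ by a Haar distributed element of
$\mathrm{U}_{n_1}\times\dots\times\mathrm{U}_{n_d}$. Again by Schur's lemma,
the average of $\Lambda(X\otimes1_k)$ is
$\sum_\kappa s_\kappa(x)\Pi_\kappa/\dim\mathcal V_\kappa$. Here the character
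$s_\kappa$ is a product of Schur polynomials, so
$s_\kappa(x)\geq\prod_ix_i^{\kappa_i}$. From \eqref{eRho2} and \eqref{eEps},
we get
\begin{equation}\label{eKW}
p_\kappa^2\leq(\dim\mathcal V_\kappa)^2(D_B+c_2\eps)^{2k}
\prod_{i=1}^\nu\frac{(1+x_i^2)^k}{x_i^{2\kappa_i}}.
\end{equation}
For $0\leq j\leq k$, with the convention $0^0=1$, we have
\[
\inf_{y>0}\frac{(1+y)^k}{y^j}=\frac{k^k}{j^j(k-j)^{k-j}}\leq(k+1)\binom kj.
\]
Taking the infimum over $x$ in \eqref{eKW} and using \eqref{eDim}, we obtain
$p_\kappa^2/\dim\mathcal W_\kappa\lesssim(D_B+c_2\eps)^{2k}$. Since the sum
in \eqref{eHS} has at most $(k+1)^\nu$ terms, the lemma follows.
\end{proof}

\end{document}
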